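\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=1.25in,top=1.09in,right=1.25in,bottom=1.09in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{theoremB*}{Theorem B}
\newtheorem*{theoremC*}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\CH}{CH}
\numberwithin{equation}{theorem}

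\begin{document}

\title[A globally $F$-regular threefold with a two-form]{A smooth globally $F$-regular threefold that is not separably rationally connected}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M22, 14G17, 13A35, 14J30}

\begin{abstract}
We construct smooth projective globally $F$-regular threefolds in characteristic $2$ that carry a nowhere vanishing $2$-form. They are unirational and separably uniruled, but not separably rationally connected. Three is the least dimension in which this can happen. The threefolds are inseparable double covers of the blow-up of $\bP^3$ at the ten vertices of a pentahedron, defined by a Hessian quartic. Global $F$-regularity descends to them along a trace map whose value at $1$ is governed by the Hasse invariant of the quartic.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns rational curves on globally $F$-regular varieties. Projective globally $F$-regular varieties are of Fano type \cite[Theorem 1.1]{SS}, and they satisfy the vanishing theorems that arbitrary Fano varieties can violate in characteristic $p$. Complex varieties of Fano type are rationally connected \cite{Zhang,HM}, so the smooth ones contain very free rational curves. Smooth projective globally $F$-regular curves and surfaces are rational. The first interesting case is therefore the following.

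\begin{question}\label{q.main}
Let $X$ be a smooth projective globally $F$-regular threefold over an algebraically closed field.
\begin{itemize}
\item Is $X$ separably rationally connected?
\item Does $H^0(X,\Omega_X^i)$ vanish for all $i>0$?
\end{itemize}
\end{question}

A positive answer to the first part would imply one to the second. The two results closest to this question are as follows.

\begin{theorem*}[{\cite[Theorems 0.1 and 0.2]{GLPSTZ}}]
Let $X$ be a projective globally $F$-regular threefold in characteristic $p\geq 11$. Then $X$ is rationally chain connected. If $X$ is smooth and has a Mori contraction onto a curve or a surface, then $X$ is separably rationally connected.
\end{theorem*}

\begin{theorem*}[{\cite[Theorems 1.1 and 1.3]{JLR}}]
Every projective globally $F$-regular variety is rationally chain connected. Its smooth locus $U$ contains a very free curve, possibly of positive genus, if and only if $H^0(U,\Omega_U^{\otimes j})=0$ for all $j\geq 1$.
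\end{theorem*}

Jovinelly, Lehmann and Riedl also observe that some of Koll\'ar's inseparable covers of projective space \cite{KollarNonrational} are globally $F$-regular and have differential forms on their smooth loci. Those covers are singular. They do not decide Question~\ref{q.main}, because global $F$-regularity need not survive a resolution of singularities.

We answer both parts of the question negatively.

\begin{theoremA*}[Theorem~\ref{thm.main}]
Let $k$ be an algebraically closed field of characteristic $2$, and let $a_1,\dots,a_5\in k^\times$ have nonzero sum. Let $Y$ be the blow-up of
\[
\bP^3=\{x_1+\dots+x_5=0\}\subseteq\bP^4
\]
at the ten points where three coordinates vanish. Let $X\to Y$ be the double cover obtained by taking the square root of the equation of the strict transform of the quartic
\[
\sum_{i=1}^5 a_i\prod_{j\neq i}x_j=0 .
\]
Then $X$ is a smooth projective globally $F$-regular threefold with a nowhere vanishing $2$-form. In particular, $X$ is not separably rationally connected.
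\end{theoremA*}

Taking every $a_i=1$ gives an example defined over $\bF_2$. The next statement shows that several weaker properties do hold on $X$, and that its dimension is optimal.

\begin{theoremB*}[Proposition~\ref{prop.curves}, Corollaries~\ref{cor.hodge} and \ref{cor.dimension}]
The threefold $X$ is unirational, and it has a morphism to $\bP^2$ whose general fiber is a smooth conic. We have $H^i(X,\cO_X)=0$ for $i>0$ and $h^0(X,\Omega^2_X)=1$, and $X$ is not stably rational.

Moreover, smooth projective globally $F$-regular $n$-folds that are not separably rationally connected exist in characteristic $2$ if and only if $n\geq 3$.
\end{theoremB*}

The $2$-form comes from Koll\'ar's construction. The difficulty is to make the cover smooth and globally $F$-regular at the same time. We separate these two requirements with the following criterion.

\begin{theoremC*}[Lemma~\ref{lem.form}, Theorem~\ref{thm.descent}]
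Let $Y$ be a smooth projective globally $F$-regular $n$-fold in characteristic $2$, and let $L$ be a line bundle with $L^2\cong\omega_Y^{-1}$. Suppose that $s\in H^0(Y,L^2)$ has no critical points and that the map $F_*\cO_Y\to\cO_Y$ associated with $s$ is nonzero at $1$. Then the double cover $X=\{z^2=s\}$ is smooth and globally $F$-regular, and it has a nowhere vanishing $(n-1)$-form.
\end{theoremC*}

For the quartics in Theorem A, both hypotheses on $s$ follow from the single condition $a_1+\dots+a_5\neq 0$.

\begin{remark}
The quartics themselves are classical. Over $\mathbb{C}$ they are the Hessians of cubic surfaces in Sylvester form \cite{DK}, and the associated double solids are special cases of the double quartic symmetroids that go back to Artin and Mumford \cite{AM}. The quartic with all $a_i=1$ also appears in the study of Enriques surfaces in characteristic $2$ \cite{KK}. The map along which we descend global $F$-regularity is a purely inseparable crepant cover of the kind studied in \cite{JLR}.
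\end{remark}

\begin{remark}
Our threefolds are not Fano. They leave open the conjecture of Lehmann and Tanimoto on very free curves in smooth globally $F$-regular Fano varieties \cite[Conjecture 3.7]{LT}. We also have no example in odd characteristic.
\end{remark}

\section{Preliminaries}

\begin{convention}
We work over an algebraically closed field $k$ of characteristic $p>0$, and from Section~\ref{sec.covers} on we take $p=2$. Varieties are integral. We write $F$ for the absolute Frobenius. A local section of $F_*\cO_Y$ is written as a function $f$, so that $a\in\cO_Y$ acts on it by $f\mapsto a^pf$.
\end{convention}

\subsection{Maps and anticanonical sections}
Let $Y$ be a smooth projective variety, and let $\Tr:F_*\omega_Y\to\omega_Y$ be the trace of Frobenius. Twisting by $\omega_Y^{-1}$ gives a map $F_*(\omega_Y^{1-p})\to\cO_Y$. Thus a section $s\in H^0(Y,\omega_Y^{1-p})$ determines
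\[
\phi_s:F_*\cO_Y\xrightarrow{\ s\ }F_*(\omega_Y^{1-p})\longrightarrow\cO_Y ,
\]
see \cite{MR} and \cite[Section 1.3]{BK}. The function $\phi_s(1)$ is a constant. If it is nonzero and $D$ is the divisor of $s$, then the displayed factorization shows that $\cO_Y\to F_*\cO_Y(D)$ splits.

We need the following standard computation.

\begin{lemma}\label{lem.coefficient}
Suppose that $p=2$, and let $Y$ be the blow-up of $\bP^3$, with coordinates $x_1,\dots,x_4$, at finitely many distinct points. Identify $H^0(Y,\omega_Y^{-1})$ with the space of quartic forms of multiplicity at least $2$ at these points. Then $\phi_s(1)\neq 0$ if and only if the coefficient of $x_1x_2x_3x_4$ in $s$ is nonzero.
\end{lemma}

\begin{proof}
The identification holds because each exceptional divisor has discrepancy $2$. We may compute the constant $\phi_s(1)$ on the chart $x_4=1$, away from the centers of the blow-up. Put $\eta=dx_1\wedge dx_2\wedge dx_3$. Up to a nonzero scalar, $\phi_s(1)\eta$ is $\Tr(s(x_1,x_2,x_3,1)\eta)$. The trace kills $x_1^{b_1}x_2^{b_2}x_3^{b_3}\eta$ unless all the $b_i$ are odd, and $\Tr(x_1x_2x_3\eta)=\eta$. The only monomial of degree at most $4$ with three odd exponents is $x_1x_2x_3$.
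\end{proof}

\subsection{Global $F$-regularity}

\begin{definition}[{\cite{Smith,SS}}]
A normal variety $X$ is \emph{globally $F$-regular} if for every effective divisor $D$ there is an $e>0$ such that $\cO_X\to F^e_*\cO_X(D)$ splits.
\end{definition}

We use the following known facts.

\begin{theorem}\label{thm.known}
Let $X$ be a smooth projective variety.
\begin{itemize}
\item[(a)] Suppose that $D\geq 0$, that $X\setminus D$ is affine, and that $\cO_X\to F^e_*\cO_X(D)$ splits for some $e>0$. Then $X$ is globally $F$-regular \cite[Theorem 3.9]{SS}.
\item[(b)] If $X$ is globally $F$-regular, then $H^i(X,\cO_X)=0$ for $i>0$ \cite[Corollary 4.3]{Smith}, and $-K_X$ is big \cite[Theorem 1.1]{SS}.
\end{itemize}
\end{theorem}

The next two lemmas are also standard. We include their short proofs.

\begin{lemma}\label{lem.several}
Let $Y$ be a smooth projective variety with effective divisors $D_1,\dots,D_r$. Suppose that each map $\cO_Y\to F_*\cO_Y(D_i)$ splits and that $Y\setminus\bigcup_i D_i$ is affine. Then $Y$ is globally $F$-regular.
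\end{lemma}

\begin{proof}
Suppose that $\cO_Y\to F^e_*\cO_Y(D)$ splits for some $D\geq 0$. Twist the splitting for $D_i$ by $\cO_Y(D)$, apply $F^e_*$, and compose. We find that $\cO_Y\to F^{e+1}_*\cO_Y(pD+D_i)$ splits. By induction, $\cO_Y\to F^r_*\cO_Y(\sum_i p^{r-i}D_i)$ splits. Now apply Theorem~\ref{thm.known}(a).
\end{proof}

\begin{lemma}\label{lem.summand}
Let $g:Z\to X$ be a finite surjective morphism of schemes between smooth varieties. If $Z$ is globally $F$-regular and $\cO_X\to g_*\cO_Z$ splits, then $X$ is globally $F$-regular.
\end{lemma}

\begin{proof}
Let $D$ be an effective divisor on $X$. For some $e>0$, both maps in
\[
\cO_X\longrightarrow g_*\cO_Z\longrightarrow g_*F^e_*\cO_Z(g^*D)
\]
split. Their composite factors through $\cO_X\to F^e_*\cO_X(D)$, so that map splits too.
\end{proof}

\subsection{Rational curves}
Let $X$ be a smooth projective variety. A nonconstant morphism $f:\bP^1\to X$ is \emph{free} if $f^*T_X$ is globally generated, and \emph{very free} if $f^*T_X$ is ample. The variety $X$ is separably uniruled if and only if it has a free rational curve. It is separably rationally connected if and only if it has a very free one \cite[IV.1.9 and IV.3.7]{KollarBook}.

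\begin{lemma}\label{lem.obstruction}
If $X$ has a nowhere vanishing $i$-form for some $i>0$, then $X$ is not separably rationally connected.
\end{lemma}

\begin{proof}
If $f$ were very free, then $f^*\Omega^i_X$ would be a direct sum of line bundles of negative degree. The form would give a nonzero section of this bundle.
\end{proof}

\section{Anticanonical double covers and a trace map}\label{sec.covers}

From now on $p=2$. Let $L$ be a line bundle on a smooth variety $Y$, and let $s\in H^0(Y,L^2)$. Choose a local generator $\ell$ of $L$ and write $s=h\ell^2$. Changing $\ell$ multiplies $h$ by the square of a unit, so the expressions $dh\otimes\ell^2$ glue to a section $ds$ of $\Omega_Y\otimes L^2$. Its zeros are the \emph{critical points} of $s$. They need not lie on $\{s=0\}$.

\begin{setting}\label{set.cover}
Let $Y$ be a smooth projective variety of dimension $n\geq 1$. Let $L$ be a line bundle with a fixed isomorphism $L^2\cong\omega_Y^{-1}$, and let $s\in H^0(Y,L^2)$ have no critical points. Write $z$ for the tautological section on the total space of $L$. Set $X=\{z^2=s\}$, and let $\pi:X\to Y$ be the projection. Locally,
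\[
\pi_*\cO_X=\cO_Y[z]/(z^2-h)=\cO_Y\oplus\cO_Y z .
\]
\end{setting}

Our first lemma is the construction of \cite{KollarNonrational} in the case without critical points.

\begin{lemma}\label{lem.form}
In Setting~\ref{set.cover}, $X$ is a smooth projective variety and $\omega_X^{-1}\cong\pi^*L$. The kernel of $d\pi:T_X\to\pi^*T_Y$ is a line subbundle isomorphic to $\omega_X^{-1}$. Consequently $X$ has a nowhere vanishing $(n-1)$-form.
\end{lemma}

\begin{proof}
The differential of the local equation $z^2-h$ is $dh$, which vanishes nowhere. Hence $X$ is smooth. The map $\pi$ is a finite homeomorphism, so $X$ is projective and irreducible.

The canonical bundle of the total space of $L$ is the pullback of $\omega_Y\otimes L^{-1}$, and $X$ is cut out by a section of the pullback of $L^2$. By adjunction,
\[
\omega_X\cong\pi^*(\omega_Y\otimes L)\cong\pi^*L^{-1}.
\]
Since $\partial_z(z^2-h)=0$, the relative tangent bundle of the total space over $Y$ is tangent to $X$. Its restriction to $X$ is therefore a line subbundle $\pi^*L\subseteq T_X$, and this is the kernel of $d\pi$. The inclusion is a nowhere vanishing section of $T_X\otimes\omega_X\cong\Omega_X^{n-1}$.
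\end{proof}

The Frobenius of $Y$ factors as
\[
Y\xrightarrow{\ g\ }X\xrightarrow{\ \pi\ }Y,
\]
where $g$ corresponds to the ring map $\pi_*\cO_X\to F_*\cO_Y$ given locally by $a+bz\mapsto a^2+b^2h$. The morphism of schemes $g$ is finite and surjective. We identify the topological spaces of $X$ and $Y$. Then $g_*\cO_Y$ is $F_*\cO_Y$, with $z$ acting as multiplication by $h$.

\begin{proposition}\label{prop.trace}
In Setting~\ref{set.cover}, there is an $\cO_X$-linear map $\tau:g_*\cO_Y\to\cO_X$ with $\tau(1)=\phi_s(1)$.
\end{proposition}

\begin{proof}
Let $\ell$ be a local generator of $L$, so that $\ell^{-2}$ generates $\omega_Y$. Define an additive map $\kappa$ by
\[
\Tr(f\ell^{-2})=\kappa(f)\,\ell^{-2}.
\]
Then $\kappa(a^2f)=a\kappa(f)$ and $\phi_s(f)=\kappa(hf)$. We set
\begin{equation}\label{eq.tau}
\tau(f)=\kappa(hf)+\kappa(f)\,z .
\end{equation}

Replacing $\ell$ by $u\ell$, for a unit $u$, replaces $(h,z,\kappa)$ by $(u^{-2}h,\,u^{-1}z,\,u\kappa)$. Neither summand of \eqref{eq.tau} changes, so $\tau$ is globally defined.

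The map $\tau$ is $\cO_Y$-linear because $\kappa$ is. It also commutes with the action of $z$, since
\[
\tau(hf)=\kappa(h^2f)+\kappa(hf)z=z^2\kappa(f)+\kappa(hf)z=z\,\tau(f).
\]
Hence it is $\cO_X$-linear.

Finally, $\tau(1)=\phi_s(1)+\kappa(1)z$ belongs to $H^0(X,\cO_X)=k$. Its coefficient of $z$ must therefore vanish.
\end{proof}

\begin{theorem}\label{thm.descent}
In Setting~\ref{set.cover}, suppose that $Y$ is globally $F$-regular and that $\phi_s(1)\neq 0$. Then $X$ is globally $F$-regular.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop.trace}, the map $\phi_s(1)^{-1}\tau$ splits $\cO_X\to g_*\cO_Y$. Apply Lemma~\ref{lem.summand}.
\end{proof}

\begin{remark}
The absence of critical points is a strong condition. It is impossible for $Y=\bP^3$, because $c_3(\Omega_{\bP^3}(4))=20$. In the next section we use a quartic whose only critical points are ten double points of the surface it defines. One blow-up at each of them removes all the critical points.
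\end{remark}

\section{The Hessian quartic in characteristic two}

\begin{setting}\label{set.hessian}
Let $V\subseteq k^5$ be the hyperplane $x_1+\dots+x_5=0$, and let $P\cong\bP^3$ be the space of lines in $V$. We call the ten points of $P$ obtained by permuting the coordinates of $(0:0:0:1:1)$ the \emph{vertices}. They are exactly the points of $P$ at which at least three coordinates vanish.

Let $Y\to P$ be the blow-up of the vertices. Let $H$ be the pullback of a plane and $E$ the sum of the ten exceptional divisors. Set $L=\cO_Y(2H-E)$, so that $L^2\cong\omega_Y^{-1}$.

Fix $a_1,\dots,a_5\in k^\times$ with $A:=a_1+\dots+a_5\neq 0$, and put
\[
m_i=\prod_{j\neq i}x_j,\qquad G=\sum_{i=1}^5a_im_i .
\]
At a vertex, $m_i$ has multiplicity $2$ if $x_i$ vanishes there, and multiplicity $3$ otherwise. Thus each $m_i$ defines a section $s_i\in H^0(Y,L^2)$, and $G$ defines $s=\sum_i a_is_i$.
\end{setting}

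\begin{proposition}\label{prop.split}
In Setting~\ref{set.hessian}, $Y$ is globally $F$-regular and $\phi_s(1)\neq 0$.
\end{proposition}

\begin{proof}
Use $x_1,\dots,x_4$ as coordinates on $P$, so that $x_5=x_1+x_2+x_3+x_4$. The coefficient of $x_1x_2x_3x_4$ is $1$ in each $m_i$, and hence it is $A$ in $G$. By Lemma~\ref{lem.coefficient}, we have $\phi_s(1)\neq 0$ and $\phi_{s_i}(1)\neq 0$ for all $i$.

Let $D_i$ be the divisor of $s_i$ on $Y$. Then $\cO_Y\to F_*\cO_Y(D_i)$ splits. The components of $D_i$ are the strict transforms of the planes $x_j=0$ with $j\neq i$, and the exceptional divisors over the vertices with $x_i\neq 0$. Therefore
\[
Y\setminus\bigcup_iD_i\cong P\setminus\{x_1x_2x_3x_4x_5=0\},
\]
which is affine. Lemma~\ref{lem.several} applies.
\end{proof}

\begin{proposition}\label{prop.critical}
In Setting~\ref{set.hessian}, the section $s$ has no critical points on $Y$.
\end{proposition}

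\begin{proof}
We treat $Y\setminus E$ and $E$ separately.

\begin{claim}
There are no critical points on $Y\setminus E$.
\end{claim}

\begin{proof}[Proof of claim]
Let $x\in V$ represent a point of $P$ that is not a vertex. Near this point, $s$ is represented by $G/\lambda^4$ for a linear form $\lambda$ with $\lambda(x)\neq 0$. Since $d(\lambda^4)=0$, the point is critical exactly when $dG$ at $x$ vanishes on $V$. Viewing $G$ as a polynomial in five independent variables, this means that
\begin{equation}\label{eq.critical}
\partial_1G(x)=\partial_2G(x)=\dots=\partial_5G(x).
\end{equation}
Assume that \eqref{eq.critical} holds. At most two coordinates of $x$ vanish, so after relabeling there are three cases.

\emph{No coordinate vanishes.} On $V$ we have
\[
\sum_jx_j^2\,\partial_jm_i=m_i\sum_{j\neq i}x_j=m_ix_i=x_1x_2x_3x_4x_5
\]
for each $i$. Hence $\sum_jx_j^2\,\partial_jG(x)=A\,x_1x_2x_3x_4x_5\neq 0$. But \eqref{eq.critical} shows that the same sum equals $\partial_1G(x)\,(\sum_jx_j)^2=0$.

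\emph{Only $x_1$ vanishes.} For $j\geq 2$ we have $\partial_jG(x)=a_1x_2x_3x_4x_5/x_j$. Thus \eqref{eq.critical} forces $x_2=x_3=x_4=x_5$, and we may take $x=(0,1,1,1,1)$. Then $\partial_2G(x)=a_1$ and $\partial_1G(x)=a_2+a_3+a_4+a_5$. These differ, since $A\neq 0$.

\emph{Only $x_1$ and $x_2$ vanish.} Then $\partial_1G(x)=a_2x_3x_4x_5\neq 0$, while $\partial_3G(x)=0$.

Each case gives a contradiction.
\end{proof}

\begin{claim}
There are no critical points on $E$.
\end{claim}

\begin{proof}[Proof of claim]
After relabeling, it suffices to work over the vertex $(0:0:0:1:1)$. Put $\sigma=y_1+y_2+y_3$ and substitute
\[
x=(ty_1,\ ty_2,\ ty_3,\ u,\ u+t\sigma).
\]
We obtain
\begin{equation}\label{eq.conic}
G=t^2\,(q\,u^2+c\,ut+b\,t^2),
\end{equation}
where
\begin{align*}
q&=a_1y_2y_3+a_2y_1y_3+a_3y_1y_2,\\
c&=\sigma q+(a_4+a_5)\,y_1y_2y_3,\\
b&=a_4\,\sigma\,y_1y_2y_3 .
\end{align*}
The standard charts of the blow-up are given by setting $u=1$ and one of the $y_i$ equal to $1$. In these charts the exceptional divisor is $t=0$, and $s$ is represented by $q+ct+bt^2$. Along $t=0$ its differential is $dq+c\,dt$.

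At a critical point, $c$ vanishes, as do the two partial derivatives of $q$ in the chart. The third also vanishes, by the relation $\sum_iy_i\partial_iq=2q=0$. Thus
\[
a_3y_2+a_2y_3=a_3y_1+a_1y_3=a_2y_1+a_1y_2=0,
\]
so $(y_1:y_2:y_3)=(a_1:a_2:a_3)$. However $q(a_1,a_2,a_3)=3a_1a_2a_3=a_1a_2a_3$, and therefore
\begin{equation}\label{eq.c}
c(a_1,a_2,a_3)=A\,a_1a_2a_3\neq 0 .
\end{equation}
This is a contradiction.
\end{proof}

Together the two claims cover $Y$.
\end{proof}

\begin{theorem}\label{thm.main}
In Setting~\ref{set.hessian}, the double cover $X=\{z^2=s\}$ of $Y$ is a smooth projective globally $F$-regular threefold. It has a nowhere vanishing $2$-form, and it is not separably rationally connected.
\end{theorem}

\begin{proof}
Proposition~\ref{prop.critical} places us in Setting~\ref{set.cover} with $n=3$. By Lemma~\ref{lem.form}, $X$ is a smooth projective threefold with a nowhere vanishing $2$-form. It is globally $F$-regular by Proposition~\ref{prop.split} and Theorem~\ref{thm.descent}. It is not separably rationally connected by Lemma~\ref{lem.obstruction}.
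\end{proof}

\section{Rational curves and cohomology of the threefold}

In this section $\pi:X\to Y$ is the double cover of Theorem~\ref{thm.main}.

\begin{proposition}\label{prop.curves}
The threefold $X$ has the following properties.
\begin{itemize}
\item[(a)] It is unirational, and hence rationally connected.
\item[(b)] It has a morphism to $\bP^2$ whose general fiber is a smooth conic. In particular, it is separably uniruled.
\item[(c)] Every free rational curve $f:\bP^1\to X$ satisfies $f^*T_X\cong\cO(d)\oplus\cO^{\oplus 2}$, where $d=\deg f^*\omega_X^{-1}$.
\item[(d)] Its anticanonical divisor is big but not nef.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The morphism $g$ of Section~\ref{sec.covers} is a surjective $k$-morphism to $X$ from a Frobenius twist of $Y$. This twist is rational, since $Y$ is.

(b) Projection from the vertex $(0:0:0:1:1)$ gives a morphism $Y\to\bP^2$, which we compose with $\pi$. By \eqref{eq.conic}, the fiber over a general point $(y_1:y_2:y_3)$ is the plane conic
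\[
z^2=q\,u^2+c\,ut+b\,t^2 .
\]
This conic is smooth whenever $c\neq 0$, and $c$ is a nonzero polynomial by \eqref{eq.c}. A general fiber has trivial normal bundle, so it is a free rational curve.

(c) Lemma~\ref{lem.form} gives an exact sequence of vector bundles
\[
0\longrightarrow\omega_X^{-1}\longrightarrow T_X\longrightarrow N\longrightarrow 0
\]
with $N$ of rank $2$ and $\det N\cong\cO_X$. If $f$ is free, then $d\geq 0$, and $f^*N$ is globally generated of degree $0$. Hence $f^*N$ is trivial. The pulled back sequence splits because $H^1(\bP^1,\cO(d))=0$.

(d) Bigness follows from Theorem~\ref{thm.known}(b). The line $x_1=x_2=0$ contains three vertices, so $L$ has degree $2-3=-1$ on its strict transform. Thus $L$ is not nef, and neither is $\omega_X^{-1}\cong\pi^*L$.
\end{proof}

\begin{corollary}\label{cor.hodge}
We have $H^i(X,\cO_X)=0$ for $i>0$ and $h^0(X,\Omega^2_X)=1$. In particular, Hodge symmetry fails on $X$. The group $\CH_0(X)$ is not universally trivial, and $X$ is not stably rational.
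\end{corollary}

\begin{proof}
The vanishing is Theorem~\ref{thm.known}(b). Twisting $d\pi$ by $\omega_X$ and using Lemma~\ref{lem.form} gives an exact sequence
\[
0\longrightarrow\cO_X\longrightarrow\Omega_X^2\longrightarrow\pi^*(T_Y\otimes L^{-1}).
\]
Since $\pi_*\cO_X=\cO_Y\oplus L^{-1}$, the space of sections of the last term is
\[
H^0(Y,T_Y\otimes L^{-1})\oplus H^0(Y,T_Y\otimes L^{-2}).
\]
A section of $T_Y\otimes L^{-j}$ can be restricted to $Y\setminus E$ and then extended across the vertices to a section of $T_{\bP^3}(-2j)$. For $j\geq 1$ this bundle has no nonzero sections, by the Euler sequence. Hence $h^0(X,\Omega_X^2)=1$.

By \cite[Lemma 2.2]{Totaro}, a smooth projective variety with a nonzero differential form of positive degree does not have universally trivial $\CH_0$. Smooth projective stably rational varieties do, so $X$ is not stably rational.
\end{proof}

\begin{corollary}\label{cor.dimension}
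Smooth projective globally $F$-regular $n$-folds over $k$ that are not separably rationally connected exist if and only if $n\geq 3$.
\end{corollary}

\begin{proof}
Let $Z$ be a smooth projective globally $F$-regular curve or surface. By Theorem~\ref{thm.known}(b), we have $H^1(Z,\cO_Z)=0$ and $H^0(Z,\omega_Z^2)=0$. Hence $Z$ is rational, by Castelnuovo's criterion \cite{Zariski} in the surface case. In particular it is separably rationally connected.

For $n\geq 3$, take $Z=X\times\bP^{n-3}$. It has a nowhere vanishing $2$-form pulled back from $X$, so Lemma~\ref{lem.obstruction} applies.

It remains to check that $Z$ is globally $F$-regular. Choose an effective ample divisor $D$ on $X$ and an $e>0$ such that $\cO_X\to F^e_*\cO_X(D)$ splits. Let $B$ be the toric boundary of $\bP^{n-3}$. The standard toric splitting splits $\cO\to F^e_*\cO(B)$. The exterior tensor product of these two splittings splits
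\[
\cO_Z\longrightarrow F^e_*\cO_Z(D\times\bP^{n-3}+X\times B).
\]
The complement of this divisor is affine, so Theorem~\ref{thm.known}(a) applies.
\end{proof}

\section{Further questions}

The proof of Proposition~\ref{prop.critical} uses characteristic $2$ in an essential way: the vector field $\sum_jx_j^2\partial_j$ has to be tangent to the hyperplane $\sum_jx_j=0$.

\begin{question}
Is every smooth projective globally $F$-regular threefold in odd characteristic separably rationally connected? In higher dimensions, are there smooth counterexamples in every characteristic?
\end{question}

By Proposition~\ref{prop.curves}(d), our examples do not reach the following strengthening of \cite[Conjecture 3.7]{LT}.

\begin{question}
Is a smooth projective globally $F$-regular variety with nef anticanonical divisor separably rationally connected?
\end{question}

\end{document}
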